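\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\diam{\operatorname{diam}}
\def\norm#1{\|#1\|}

\begin{document}
\title{The Exact Exponent in the Furstenberg--S\'ark\"ozy Problem at Finitely Many Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $E\subseteq\Z$ is defined by conditions modulo $k$-th powers at finitely many primes, and possibly by positivity, then the largest subset of $\{1,\dots,N\}$ with no difference in $E$ has size $N^{\theta+o(1)}$, where $\theta$ is the supremum of the exponents given by the digit constructions of Ruzsa and Krachun. This answers the analog, for every nondegenerate ternary quadratic form, of Ruzsa's question on the existence of the Furstenberg--S\'ark\"ozy exponent. The estimate is effective, and it shows that digit constructions are optimal, up to $N^{o(1)}$, among all sets whose differences fail to be squares because of primes up to $\frac16\log\log N$. Ruzsa's question for the squares themselves remains open.
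\end{abstract}
\maketitle
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Background}
For $E\subseteq\Z$, let $D(E,N)$ be the largest size of a set $A\subseteq[1,N]=\{1,\dots,N\}$ such that $a'-a\notin E$ for all distinct $a,a'\in A$. Write $P_k$ for the set of positive $k$-th powers. Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark} proved that $D(P_2,N)=o(N)$, and the true order of this quantity has been sought ever since. Ruzsa \cite{Ruz} asked whether
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac{\log D(E,N)}{\log N}
\end{equation}
exists for $E=P_2$. The same question for cubes is raised in \cite{FLMMR}.

\subsection{Improvements and extensions}
Pintz, Steiger and Szemer\'edi \cite{PSS} saved every power of $\log N$ in the upper bound for squares, and Rice \cite{Rice} carried their estimate over to all intersective polynomials. Stronger bounds were found by Bloom and Maynard \cite{BM} and Green and Sawhney \cite{GS}, and these were extended in \cite{Arala} and \cite{Adajar}, respectively. Two recent preprints of OpenAI \cite{OAI1,OAI2} give a very small power saving in both settings.

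Rice \cite{Rice} also treated sums of polynomials in separate variables, obtaining the density bound $\exp(-c\sqrt{\log N})$ for sums of two or more intersective quadratics. For sums of two squares, Fan and Lott have obtained the size bound $N^{7/8+\epsilon}$ (see the introduction of \cite{FLMMR}), while Younis \cite{Younis} constructed sets of size $\gg N^{1/2}$. None of these results identifies the exponent (\ref{limit}).

The best published lower bounds for squares come from restricting digits. Ruzsa \cite{Ruz} reached the exponent $0.7330\ldots$, which Beigel and Gasarch \cite{BG} and Lewko \cite{Lewko} raised to $0.7334\ldots$. Krachun \cite{Krachun} reached $0.7527\ldots$ by attaching a rank to each residue, so that the sign of a difference is exploited as well. The following is Krachun's notion, stated for a general $E$.

\begin{definition}\label{ranked}
Fix $k\geq2$ and a nonempty set $E\subseteq\Z\setminus\{0\}$, and let $q\geq2$ and $H\geq1$ be integers. A \emph{ranked set} for $E$ of modulus $q^k$ and height $H$ is a nonempty set $R\subseteq\Z/q^k\Z$ with a map $\rho:R\to[1,H]$ such that
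$$r\neq r'\ \text{ and the class } r'-r \text{ meets } E\quad\Longrightarrow\quad\rho(r')<\rho(r).$$
If $E$ contains a negative integer, we require $H=1$. We let
$$\theta(E)=\sup\frac{\log|R|}{\log(q^kH)}\in[0,1],$$
where the supremum is taken over all ranked sets for $E$.
\end{definition}

The case $H=1$ covers Ruzsa's construction. It is natural to ask whether a less regular set could do better than every ranked set.

\subsection{Main results}
We show that it cannot, provided only finitely many primes are involved. Let $S$ be a finite set of primes. For each $p\in S$, let $E_p\subseteq\Q_p^\times$ be a nonempty union of cosets of $(\Q_p^\times)^k$, and let $E_\infty$ be either $(0,\infty)$ or $\R^\times$. We say that
$$E=\{d\in\Z:\ d\in E_v\text{ for all }v\in S\cup\{\infty\}\}$$
is \emph{$S$-local of degree $k$}. Such a set is nonempty by the Chinese Remainder Theorem, and it contains negative integers exactly when $E_\infty=\R^\times$.

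\begin{theorem}\label{main1}
If $E$ is $S$-local of degree $k$, then
$$D(E,N)=N^{\theta(E)+o(1)}.$$
More precisely, let $n=|S|+1$ and $W=2\prod_{p\in S}p^k$. Then for all $N\in\N$ and $0<\eta\leq1$,
\begin{equation}\label{explicit}
D(E,N)\leq 4N^{\theta(E)+n\eta}\,\max\{W,\,24n\eta^{-2}\}^{(25n\eta^{-2})^n}.
\end{equation}
\end{theorem}

No periodicity or digital structure is assumed of the competing sets. Since (\ref{explicit}) is uniform, the set of primes may grow with $N$. Let $P_k(w)$ be the set of positive integers that are $k$-th powers in $\Z_p$ for every $p\leq w$. The sets of Ruzsa, Beigel--Gasarch, Lewko and Krachun all avoid $P_2(w)$ for a fixed $w$.

\begin{theorem}\label{main2}
If $k\geq2$ is fixed, $w=w(N)\to\infty$, and $w\leq\frac16\log\log N$, then
$$D(P_k(w),N)=N^{\theta(P_k)+o(1)}.$$
\end{theorem}

For quadratic forms in three variables, only finitely many primes matter from the outset, and we obtain a complete answer to Ruzsa's question. This includes the sums $ax^2+by^2+cz^2$ of three quadratic monomials.

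\begin{theorem}\label{main3}
Suppose $Q$ is a nondegenerate integral quadratic form in three variables, and let $E$ be the set of nonzero integers in $Q(\Q^3)$. Then, with $k=2$,
$$D(Q(\Z^3),N)=N^{\theta(E)+o(1)}.$$
\end{theorem}

When a single prime is involved, a direct and elementary argument evaluates the exponent. We record some cases for illustration. For an odd prime $p$, let $t_p$ be the greatest length of a \emph{Paley chain}, meaning a sequence $s_1,\dots,s_t\in\F_p$ in which $s_j-s_i$ is a nonzero square whenever $i<j$.

\begin{proposition}\label{values}
In each of the following cases, the value set $F$ of the form over $\Z$ satisfies $D(F,N)\asymp N^\theta$.
\begin{enumerate}[(i)]
\item For $x^2+y^2+z^2$, we have $\theta=1/5$.
\item For a positive definite ternary quadratic form that is anisotropic at exactly one prime $p$, with $p$ odd, we have $\theta=\log t_p/\log p^2$ if $p\equiv1\pmod4$, and $\theta=\log t_p/\log(p^2t_p)$ if $p\equiv3\pmod4$.
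\item For $x_1^4+\dots+x_s^4$ with $s\in\{12,13,14\}$, we have $\theta=\log t/\log(16t)$, where $t=16-s$.
\end{enumerate}
\end{proposition}

Part (ii) shows that evaluating $\theta(E)$ for ternary forms includes finding clique numbers of Paley graphs, so a closed formula should not be expected. Theorem \ref{main1} is needed for forms such as $x^2+y^2+21z^2$, which is anisotropic at $2$, $3$ and $7$.

\subsection{Lower bounds and open questions}
For the squares themselves, the results of \cite{Krachun} and \cite{OAI1} give
$$0.7527<\theta(P_2)\leq\liminf_{N\to\infty}\frac{\log D(P_2,N)}{\log N}\leq\limsup_{N\to\infty}\frac{\log D(P_2,N)}{\log N}<1.$$
We do not improve either numerical bound, and we do not prove that the three middle quantities agree. Theorem \ref{main2} shows that a set beating $N^{\theta(P_2)}$ by a fixed power must rely on primes larger than $\frac16\log\log N$. Since $P_2(N)$ and $P_2$ coincide up to $N$, extending that theorem to all $w$ would answer Ruzsa's original question.

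\section{Preliminaries}\label{prelim}
In this section and the next, we fix an $S$-local set $E$ of degree $k$ and write $\theta=\theta(E)$. We call the elements of $V=S\cup\{\infty\}$ \emph{places}, and we take $n$ and $W$ as in Theorem \ref{main1}.

\subsection{The digit construction}
The lower bound is essentially the lifting lemma of \cite{Krachun}. We include its short proof.

\begin{proposition}\label{lift}
If $(R,\rho)$ is a ranked set for $E$ of modulus $q^k$ and height $H$, then $D(E,(q^kH)^L)\geq|R|^L$ for all $L\in\N$.
\end{proposition}

\begin{proof}
Represent $R$ by integers in $[0,q^k)$. To each $(r_0,\dots,r_{L-1})\in R^L$ associate
$$x=\sum_{j<L}r_jq^{kj}+q^{kL}\sum_{j<L}(\rho(r_j)-1)H^{L-1-j}.$$
These are distinct integers in $[0,(q^kH)^L)$. Suppose two of them satisfy $x'-x\in E$, and let $j$ be the first index with $r_j\neq r_j'$. Then $x'-x=q^{kj}z$, where $z\equiv r_j'-r_j\pmod{q^k}$. Since $q^{kj}$ is a positive $k$-th power, we have $z\in E$, so $\rho(r_j')<\rho(r_j)$. This forces $H>1$, and hence $E\subseteq\N$. It also forces $x'<x$, which is a contradiction.
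\end{proof}

\subsection{Digits and boxes}
Let $b_p=p^k$ for $p\in S$ and let $b_\infty=2$, so that $W=\prod_{v\in V}b_v$. Let $X_v$ be the set of infinite sequences of digits from $\{0,\dots,b_v-1\}$. We define a relation $\to$ on each $X_v$.

For $p\in S$, we identify $X_p$ with $\Z_p$ by reading the least significant digit first, and we write $x\to y$ if $y-x\in E_p$. On $X_\infty$, the relation $x\to y$ means that $x$ strictly precedes $y$ lexicographically if $E_\infty=(0,\infty)$, and it means that $x\neq y$ if $E_\infty=\R^\times$.

For a finite word $w$, let $[w]$ be the set of sequences that begin with $w$. An ordered pair of words $(w,w')$ is \emph{joined} if $x\to y$ for all $x\in[w]$ and $y\in[w']$, and it is \emph{separated} if this holds for no such $x$ and $y$. Both properties persist when either word is extended. They also persist when a common prefix is attached, because at a prime this multiplies differences by a $k$-th power.

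\begin{proposition}\label{dichotomy}
If $w\neq w'$ are words of the same length and $u$ is a digit, then $(wu,w'u)$ is either joined or separated.
\end{proposition}

\begin{proof}
This is clear at $\infty$. At a prime $p$, let $e$ be the common length of $w$ and $w'$. For $x\in[wu]$ and $y\in[w'u]$, the difference $y-x$ is determined modulo $p^{k(e+1)}$ and has valuation less than $ke$. The ratio of two such differences therefore lies in $1+p^{k+1}\Z_p$. Since $k\geq2v_p(k)$, Hensel's Lemma shows that this ratio is a $k$-th power.
\end{proof}

For $I\subseteq V$, let $X_I=\prod_{v\in I}X_v$. A \emph{box} in $X_I$ is a set $B=\prod_{v\in I}[w_v]$. Its \emph{shape} is the list of word lengths $(e_v)_{v\in I}$, and its \emph{norm} is
$$\norm{B}=\prod_{v\in I}b_v^{e_v},$$
which is also the number of boxes of that shape. We write $BU$ for the box obtained by concatenating the words of $B$ and $U$ at each place, so $\norm{BU}=\norm{B}\norm{U}$. An ordered pair of boxes is joined, or separated, \emph{at $v$} if the corresponding pair of words is.

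The constant $\theta$ enters the upper bound only through the next observation.

\begin{proposition}\label{code}
Let $\mathcal{C}$ be a family of boxes in $X_I$ with a common shape and norm $m$. If every ordered pair of distinct members of $\mathcal{C}$ is separated at some place, then $|\mathcal{C}|\leq m^\theta$.
\end{proposition}

\begin{proof}
Attaching empty words at the remaining places, we may assume $I=V$. Let $q=\prod_{p\in S}p^{e_p}$. The words of a box at the primes determine a residue $r$ modulo $q^k$. Suppose that $B\neq B'$ have residues $r,r'$, and that the class $r'-r$ contains some $d\in E$. For each $p\in S$ and $x\in[w_p]$ we have $x+d\in[w_p']$ and $x\to x+d$. Hence $(B,B')$ can be separated only at $\infty$, which means that $E_\infty=(0,\infty)$ and that $w'_\infty$ strictly precedes $w_\infty$.

The zero class meets $E$, and the last conclusion cannot hold in both orders, so distinct boxes have distinct residues. If $q=1$, we are done. Otherwise, these residues form a ranked set, of height $1$ if $E_\infty=\R^\times$, and of height $2^{e_\infty}$ with the lexicographic position of $w_\infty$ as the rank if $E_\infty=(0,\infty)$. Its size is at most $(q^k2^{e_\infty})^\theta=m^\theta$.
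\end{proof}

\subsection{Spread measures}
All measures below are nonnegative and finitely supported. If $\mu(B)>0$, the \emph{blow-up} $\mu^B$ is obtained by restricting $\mu$ to $B$, normalizing, and deleting the initial words that define $B$. Thus $\mu^B(U)=\mu(BU)/\mu(B)$.

\begin{definition}
A probability measure $\mu$ on $X_I$ is \emph{$(K,\beta,T)$-spread} if $\mu(B)\leq K\norm{B}^{-\beta}$ for every box $B$ with $\norm{B}\leq T$.
\end{definition}

This property passes to the marginal of $\mu$ on $X_J$ for every $J\subseteq I$.

\section{Induction on Places: Proof of Theorems \ref{main1} and \ref{main2}}

\subsection{Overview of the argument}
Suppose $A\subseteq[1,N]$ has no difference in $E$. One would like to reduce $A$ modulo some $q^k$ and read off a ranked set. However, two elements may agree to great depth at one prime, and their difference may leave $E$ only because of the digits that follow. Recording all such digits can require a modulus near $N^{|S|}$, which ruins the exponent.

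We instead cover $A$ by boxes inside which it is spread. Two such boxes agree only on a \emph{proper} subset of the places, and by induction a spread measure contains a pair that is joined on any proper subset. We attach a few of these pairs to each box as a signature. For boxes with the same signature, the deeper digits cannot remove all forbidden differences, so the boxes themselves must be separated. There are few signatures, and Proposition \ref{code} then shows that the boxes are too few to cover $A$.

The covering step is a variant of the density-restoring partition of G\"o\"os, Pitassi and Watson \cite{GPW}. Passing to spread subfamilies is also central to \cite{ALWZ} and \cite{KZ}.

\subsection{Reduction to a key lemma}
Fix $0<\eta\leq1$. For $0\leq j\leq n$, let
$$\beta_j=\theta+j\eta,\qquad T_0=\max\{W,\,24n\eta^{-2}\},\qquad T_j=T_0^{(25n\eta^{-2})^j}.$$

\begin{lemma}\label{key}
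Suppose $I\subseteq V$ with $|I|=j$, and suppose $\mu$ is a $(W,\beta_j,T_j)$-spread probability measure on $X_I$. Then there are boxes $U,U'$ in $X_I$, of positive measure and norm at most $T_j$, such that $(U,U')$ is joined at every place of $I$.
\end{lemma}

\subsection{Proof of Theorem \ref{main1}}
Let $\beta=\beta_n$. We may assume $\beta\leq1$, since (\ref{explicit}) is otherwise trivial. It suffices to show that $|A|\leq2N^\beta T_n$ whenever $N=2^\ell$ and $A\subseteq\{0,\dots,N-1\}$ is a nonempty set with no difference in $E$.

We regard each $a\in A$ as a point of $X_V$. Its coordinate at $p$ is $a\in\Z_p$. Its coordinate at $\infty$ is its $\ell$-digit binary expansion, most significant digit first, followed by zeros. A box of norm at most $N$ then specifies an interval and a residue class, so it contains at most $N/\norm{B}+1\leq2N/\norm{B}$ elements of $A$.

Among boxes of norm at most $N$, choose $B$ to maximize $|A\cap B|\,\norm{B}^\beta$. Suppose first that $\norm{B}\leq N/T_n$. By maximality, the blow-up at $B$ of counting measure on $A$ is $(1,\beta,T_n)$-spread. Lemma \ref{key} provides boxes $BU$ and $BU'$ that meet $A$ and are joined at every place. Any $a\in A\cap BU$ and $a'\in A\cap BU'$ then satisfy $a'-a\in E$, which is impossible. Therefore $\norm{B}>N/T_n$, and
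$$|A|\leq|A\cap B|\,\norm{B}^\beta\leq2N\norm{B}^{\beta-1}\leq2N^\beta T_n.$$
This proves (\ref{explicit}). Since $\eta$ is arbitrary, $D(E,N)\leq N^{\theta+o(1)}$. The matching lower bound follows from Proposition \ref{lift} with $L=\lfloor\log N/\log(q^kH)\rfloor$. \qed

\subsection{Proof of Theorem \ref{main2}}
The set $P_k(w)$ is $S$-local for $S=\{p\leq w\}$. It contains $P_k$, so $\theta(P_k(w))\leq\theta(P_k)$. We apply (\ref{explicit}) with $\eta=n^{-2}$. The Prime Number Theorem gives $n\log n=(1+o(1))w$ and $\log W\ll_k w$. The logarithm of the last factor in (\ref{explicit}) is therefore
$$\ll_k w(25n^5)^n=e^{(5+o(1))w}\leq(\log N)^{5/6+o(1)}.$$
Since $n\eta\to0$, the upper bound follows.

Conversely, fix a ranked set for $P_k$ of modulus $q^k$. Once $w\geq q$, every element of $P_k(w)$ is a $k$-th power modulo $q^k$. The same set is then ranked for $P_k(w)$, and Proposition \ref{lift} gives the lower bound. \qed

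\subsection{The covering argument: Proof of Lemma \ref{key}}
We induct on $j$. For $j=0$, the space $X_I$ is a point and we take $U=U'=X_I$. Let $j\geq1$, and suppose that the conclusion fails for $\mu$. Write
$$\beta=\beta_j,\qquad\gamma=\beta_{j-1},\qquad T=T_{j-1},$$
and note that $T\geq W\geq2$. Since $I$ is nonempty, we can fix a shape whose norm $m_0$ satisfies
$$T^{20n/\eta}\leq m_0\leq WT^{20n/\eta}.$$
With $m_1=T^{23n/\eta^2}$, we have
\begin{equation}\label{sizes}
m_0\leq(2Wm_0)^{1/\eta}\leq m_1\qquad\text{and}\qquad m_1WT\leq T_j.
\end{equation}
Call a box $B$ \emph{good} if $m_0\leq\norm{B}\leq m_1$ and there is a measure $\nu\leq\mu$ such that $\nu(B)>0$ and $\nu^B$ is $(1,\gamma,WT)$-spread.

\noindent\textbf{Step 1: The union of the good boxes has measure at least $1/2$.}
Suppose not, and let $\nu$ be the restriction of $\mu$ to the complement of this union. Some box $B_0$ of the fixed shape has $\nu(B_0)\geq1/(2m_0)$. Among boxes $B\subseteq B_0$ of norm at most $T_j$, choose one that maximizes $\nu(B)\norm{B}^\gamma$. Since $\gamma\geq0$ and $\mu$ is spread,
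$$\frac1{2m_0}\leq\nu(B)\norm{B}^\gamma\leq W\norm{B}^{-\eta}.$$
By (\ref{sizes}), we have $m_0\leq\norm{B}\leq m_1$, and every box $BU$ with $\norm{U}\leq WT$ took part in the maximization. Hence $\nu^B(U)\leq\norm{U}^{-\gamma}$ for all such $U$, so $B$ is good. This contradicts $\nu(B)>0$.

\noindent\textbf{Step 2: Signatures.}
For each good box $B$, fix a measure $\nu$ as in the definition. There are at most $W$ boxes with exactly one digit at each place of $I$, so one of them, say $u$, satisfies $\nu^B(u)\geq1/W$. For $\norm{U}\leq T$ we then have
$$\nu^{Bu}(U)\leq W\nu^B(uU)\leq W\norm{U}^{-\gamma}.$$
Thus $\nu^{Bu}$ is $(W,\gamma,T)$-spread. For each $v\in I$, we apply the inductive hypothesis to its marginal on $X_{I\setminus\{v\}}$. This yields boxes $U_v,U_v'$ of norm at most $T$ such that $(U_v,U_v')$ is joined at every place of $I\setminus\{v\}$. Giving both boxes the empty word at $v$, we have
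\begin{equation}\label{positive}
\mu(BuU_v)>0\qquad\text{and}\qquad\mu(BuU_v')>0.
\end{equation}
The \emph{signature} of $B$ consists of $u$ and the list $(U_v,U_v')_{v\in I}$.

A shape of norm at most $T$ is determined by the two integers $\prod_{p}b_p^{e_p}\leq T$ and $2^{e_\infty}\leq T$. There are consequently at most $T^3$ boxes of norm at most $T$, and at most $WT^{6n}\leq T^{6n+1}$ signatures.

\noindent\textbf{Step 3: Boxes with a common signature are separated.}
Let $B\neq B'$ be good boxes with the same shape and signature. We claim that $(Bu,B'u)$ is separated at some place.

Suppose it is not, and let $J\subseteq I$ be the nonempty set of places where the words of $B$ and $B'$ differ. By Proposition \ref{dichotomy}, the pair $(Bu,B'u)$ is joined at every place of $J$. Choose $v\in J$ and consider
$$(BuU_v,\ B'uU_v').$$
At each place of $J$, this pair extends a joined pair. At each place of $I\setminus J\subseteq I\setminus\{v\}$, it is the joined pair $(U_v,U_v')$ with a common prefix attached. It is therefore joined at every place of $I$. Both boxes have positive measure, by (\ref{positive}) applied to $B$ and to $B'$, and their norms are at most $m_1WT\leq T_j$. This is the conclusion of the lemma, which we assumed to fail, so the claim holds.

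\noindent\textbf{Step 4: Counting.}
Fix a signature and a shape of norm $m\in[m_0,m_1]$. By Step 3 and Proposition \ref{code}, at most $(Wm)^\theta\leq Tm^\theta$ good boxes have this shape and signature. Each has measure at most $Tm^{-\beta}$. Since $\beta-\theta\geq\eta$, their total measure is at most
$$T^2m_0^{-\eta}\leq T^{2-20n}.$$
Since $T\geq24n\eta^{-2}$, the number of shapes of norm at most $m_1$ is at most
$$(1+\log_2m_1)^n\leq(24n\eta^{-2}\log_2T)^n\leq T^{2n}.$$
Summing over shapes and signatures, we find that the good boxes have total measure at most
$$T^{2n}\cdot T^{6n+1}\cdot T^{2-20n}=T^{3-12n}<\tfrac12.$$
This contradicts Step 1 and completes the induction. \qed

\noindent\textit{Remark on the range of $w$.} Each new place multiplies $\log T_j$ by $25n\eta^{-2}$, so the method can afford only about $\log\log N/\log\log\log N$ places. Reaching the squares themselves would require a different treatment of the larger primes.

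\section{Forms in Several Variables}

\subsection{Proof of Theorem \ref{main3}}
Suppose that $F\setminus\{0\}\subseteq E$ and $LE\subseteq F$ for some $L\in\N$. If a set has no nonzero difference in $F$, then its intersection with any class modulo $L$ rescales to a set with no difference in $E$. Hence
\begin{equation}\label{sandwich}
D(E,N)\leq D(F,N)\leq L\cdot D(E,\lceil N/L\rceil).
\end{equation}
By Theorem \ref{main1}, it suffices to show that the set $E$ in Theorem \ref{main3} is $S$-local, and that such an $L$ exists for $F=Q(\Z^3)$.

Replacing $Q$ by $-Q$ if necessary, we assume that $Q$ is not negative definite; the exponent of a negative definite form is understood to be that of its negative. Let $S$ be the finite set of primes at which $Q$ is anisotropic. Over $\Q_p$, the form represents every nonzero element if $p\notin S$, and it omits exactly the square class of $-\det Q$ if $p\in S$ \cite[Chapter IV, \S2]{Serre}. By the Hasse--Minkowski theorem, $E$ is $S$-local of degree $2$.

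Call a lattice in $\Q^3$ \emph{maximal} if it is maximal among the lattices on which $Q$ takes integer values. We use the standard facts that every lattice on which $Q$ is integer-valued lies in a maximal one, and that the maximal lattices form a single genus, and hence finitely many isometry classes \cite[\S\S82, 102, 103]{OM}. Choose $M\in\N$ so that a representative of each class lies in $M^{-1}\Z^3$.

If $d=Q(x)\in E$ with $x\in\Q^3$, then $Q$ is integer-valued on $\Z x+m\Z^3$ for a suitable $m\in\N$. Thus $d$ is represented by a maximal lattice, and therefore by $M^{-1}\Z^3$. It follows that $M^2d\in Q(\Z^3)$, and we take $L=M^2$. \qed

\subsection{A single prime: Proof of Proposition \ref{values}}
We begin with a bound for sets that split into ordered pieces.

\begin{lemma}\label{tree}
Let $b,t\geq2$ be integers, and let $\cF$ be a family of nonempty finite sets of integers. Suppose each $A\in\cF$ is a union of at most $t$ sets $r_i+bA_i$, with $A_i\in\cF$, that lie in pairwise disjoint intervals. Then every $A\in\cF$ satisfies
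$$|A|^\alpha\leq bt\diam(A)+1,\qquad\text{where }\alpha=\frac{\log(bt)}{\log t}.$$
\end{lemma}

\begin{proof}
We induct on the diameter, the case of diameter zero being trivial. If there is only one part, the bound is inherited from $A_1$. Otherwise, $\diam(A)\geq b\sum_i\diam(A_i)+1$. Since $t^{\alpha-1}=b$, convexity gives
$$|A|^\alpha\leq b\sum_i|A_i|^\alpha\leq bt\Big(b\sum_i\diam(A_i)+1\Big)\leq bt\diam(A).\qedhere$$
\end{proof}

In each case we use (\ref{sandwich}) to replace $F$ by a local set $E$, and we let $\cF$ be the family of nonempty finite sets with no difference in $E$. The lower bounds come from Proposition \ref{lift}, so for these we need only specify a ranked set.

\noindent\textit{Part (i).} The positive differences of $A\in\cF$ have the form $4^j(8z+7)$. Suppose some difference is odd. The even and odd parts of $A$ are each constant modulo $4$, and the residue of an odd difference modulo $4$ determines its sign. One part therefore lies entirely below the other. Each part is then constant modulo $8$, and hence modulo $16$, because all valuations are even.

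If no difference is odd, we translate and divide by $4$ until one is, unless $|A|=1$. In every case $A$ meets at most two classes modulo $16$, and the resulting parts lie in disjoint intervals. Lemma \ref{tree} applies with $b=16$ and $t=2$. For the lower bound, take $R=\{0,-1\}$ modulo $16$, with $\rho(0)=1$ and $\rho(-1)=2$.

\noindent\textit{Part (ii).} Choose $c\in\Z$ in the $p$-adic square class of $-\det Q$, with $v_p(c)\leq1$. The positive differences of $A\in\cF$ lie in $c(\Q_p^\times)^2$. Split $A$ into classes modulo $p^2$. Differences between distinct parts have valuation exactly $v_p(c)$. If $a_1<a_2<\cdots$ are taken one from each part, then the residues of $(a_i-a_1)/c$ modulo $p$ form a Paley chain. There are thus at most $t_p$ parts.

If $p\equiv1\pmod4$, the upper bound follows from $D(E,N)\leq t_pD(E,\lceil N/p^2\rceil)$. If $p\equiv3\pmod4$, then elements $a,a'$ of distinct parts satisfy $a<a'$ exactly when $(a'-a)/c$ is a square modulo $p$. This depends only on the parts, so Lemma \ref{tree} applies with $b=p^2$ and $t=t_p$.

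For the lower bound, lift a longest Paley chain to integers $s_1,\dots,s_{t_p}$, and let $R=\{cs_i\}$ modulo $p^2$. We take $H=1$ in the first case and $\rho(cs_i)=i$ in the second.

\noindent\textit{Part (iii).} Let $E$ consist of the positive integers $16^j(16z+r)$ with $1\leq r\leq s$. This set is $\{2\}$-local of degree $4$, and it contains $F\setminus\{0\}$ because $s<16$. Vaughan \cite{Vaughan} proved that for $s\geq12$, every sufficiently large integer congruent to one of $1,\dots,s$ modulo $16$ is a sum of $s$ fourth powers. Hence $M^4E\subseteq F$ for a large odd $M$, and (\ref{sandwich}) applies.

If $a<a'$ are elements of $A\in\cF$ in distinct classes modulo $16$, then $a-a'$ is congruent to one of $1,\dots,t-1$. Since $t\leq4$, the classes determine the order, and there are at most $t$ of them. Lemma \ref{tree} applies with $b=16$. For the lower bound, take $R=\{-i:0\leq i<t\}$ modulo $16$, with $\rho(-i)=i+1$. \qed

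\end{document}
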